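\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{mathpazo,amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage[shortlabels]{enumitem}
\setlist{topsep=2pt,itemsep=0pt}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem*{example*}{Example}
\newtheorem*{remark*}{Remark}
\newtheorem*{organisation*}{Organisation}
\newtheorem*{notation*}{Notation}

\newcommand{\s}{\sigma}
\newcommand{\p}{\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\F}{\mathbb{F}}
\newcommand{\hX}{\widehat{X}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Inndiag}{\mathrm{Inndiag}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
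\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\POm}{\mathrm{P}\Omega}
\newcommand{\PGaO}{\mathrm{P}\Gamma\mathrm{O}}
\newcommand{\case}[2]{\par\smallskip\noindent\emph{\textbf{#1.} #2}}

\begin{document}

\begin{center}
{\LARGE\textbf{Totally deranged elements of almost simple groups\\[2pt] via the Frattini argument}}\\[10pt]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
An element of a group is totally deranged if it fixes no point in any faithful primitive action. Harper determined the almost simple groups that have such an element. We give a much shorter proof of his theorem. It uses no computer calculation and no lists of maximal subgroups, apart from the classical ones for $\PGL_2(q)$ and $\Sp_4(2^f)$. The same argument determines the totally deranged elements themselves and corrects their earlier description.
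\end{abstract}

\section{Introduction}

A \emph{derangement} is a permutation without fixed points. Jordan \cite{Jordan} showed that each finite transitive group of degree at least two contains one, and the survey \cite{Survey} describes the subject that has grown from this. Harper \cite{Harper} discovered that a single element of an almost simple group can be a derangement in all of its faithful primitive actions at once. He called such elements \emph{totally deranged}.

\begin{example*}
Suppose that $m\geq4$ and $q$ are powers of two. An element of $\mathrm{O}^+_{2m}(q)$ that acts as a Singer cycle on each of two complementary totally singular $m$-spaces is totally deranged.
\end{example*}

Our aim is a simpler proof of Harper's classification \cite[Theorem~1]{Harper}. For a simple group $T$ of Lie type, put $D=\gen{\Inndiag(T),\p}$, where $\p$ is the standard field automorphism. Thus $G\not\leq D$ says that $G$ involves a graph or graph-field automorphism.

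\begin{theorem}[Harper]\label{thm:groups}
An almost simple group $G$ with socle $T$ has a totally deranged element if and only if $T$ is $\Sp_4(2^f)$, or $\POm^+_{2m}(q)$ with $m\geq4$ a power of two, and $G\not\leq D$.
\end{theorem}

We also determine the elements. Say that a subgroup $Y$ \emph{extends to $G$} if $G=N_G(Y)T$, that is, if $G$ preserves the $T$-class of $Y$. For $T$ defined over $\F_q$ with $q=p^f$, let $e$ be the order of $x$ modulo $\Inndiag(T)$, and write $q=q_0^e$ if $x\in D$.

\begin{theorem}\label{thm:elements}
An element $x$ of an almost simple group $G$ with socle $T$ is totally deranged if and only if the following all hold:
\begin{enumerate}
\item $T=\POm^+_{2m}(q)$ with $m\geq4$ a power of two, or $T=\Sp_{2m}(q)$ with $m=p=2$;
\item $\gen{x}\cap T$ contains a nonregular semisimple element $z$ of odd prime order $r$ such that $\gen{z}$ does not extend to $G$, where $r\mid q^{m/2}+1$ if $m\geq4$, while $x\in D$ and $r\mid q_0+1$ if $m=2$;
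\item $x$ normalises no Sylow $r$-subgroup of $T$;
\item $x$ centralises no field automorphism of odd prime order;
\item if $m=4$ and $p$ is odd, then $x$ normalises no subgroup $\Omega_8^+(2)$ of $T$ that extends to $G$.
\end{enumerate}
\end{theorem}

The next result turns these conditions into conditions on element orders.

\begin{theorem}\label{thm:orders}
Assume \textup{(i)} and \textup{(ii)}, and put $Q=q^{m/2}$. The centraliser of $z$ in $\Inndiag(T)$, modulo its centre, is $\PGL_2(Q)$. Let $d$ be the order of the image of $x^e$ in this quotient.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $e$ is odd, then \textup{(iii)} is equivalent to $d\neq2$ and $d\nmid Q+1$. If $e$ is even, then either $m=2$ and \textup{(iii)} is equivalent to $d=2$, or $m=4$, $x\notin D$ and \textup{(iii)} is equivalent to $d\neq2$.
\item Suppose that $x\in D$ satisfies \textup{(iii)}, and let $s$ be the semisimple part of $x^e$. Then $|s|$ divides $q_0^m-1$, and \textup{(iv)} holds if and only if each odd prime divisor $k$ of $f$ satisfies
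\[
|s|\nmid q_0^{m/k}-1\ \text{ when }k\nmid e,\qquad k\mid|x^e|\ \text{ and }\ k\nmid(q_0^m-1)/|s|\ \text{ when }k\mid e.
\]
\item If $x\in D$ satisfies \textup{(iii)} and \textup{(iv)}, then \textup{(v)} can fail only when $q=p$ and $|x|=15$.
\end{enumerate}
\end{theorem}

\begin{remark*}
Theorems~\ref{thm:elements} and~\ref{thm:orders} replace \cite[Theorem~2]{Harper}, which is not correct as stated in the version of 26 March 2024. That statement requires $x\in D$ with $e$ odd, and otherwise restricts only the orders of the Jordan components of $x^e$. Its conditions are not sufficient, by (1) and (2) below, and not necessary, by (3) and (4).
\begin{enumerate}[label=(\arabic*)]
\item In $\mathrm{O}_8^+(2)$, let $x$ act with orders $5$, $3$, $1$ on orthogonal summands of dimensions $4$, $2$, $2$. Then $|x|=15$, so $x$ meets those conditions, but it fixes a singular point.
\item Let $T=\POm_8^+(7)$ and $G=TH$, where $H=W(E_8)/\gen{-1}$. The elements of order $15$ in $H$ meet those conditions, but $H$ lies in a core-free maximal subgroup of $G$.
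\item In $\Aut(\Omega_8^+(2))$, multiply the element in (1) by the transvection of its fixed plane. The product is outside $D$. It is totally deranged because its square is.
\item In $\Aut(\Sp_4(4))$, the elements of order $12$ in $D\setminus T$ have $e=d=2$ and $r=3$, so they are totally deranged.
\end{enumerate}
\end{remark*}

Let us compare the methods. The proof in \cite{Harper}, which is the only one that we know of, places each element in a subgroup and checks maximality against tables, family by family. The examples are then tested against Aschbacher's classes, including every kind of irreducible almost simple subgroup. We avoid both tasks.

First, maximality is irrelevant: it is enough that $x$ normalises a subgroup that extends to $G$. Every automorphism normalises a maximal torus or a parabolic subgroup, and these all extend to $D$. Together with the automorphism that inverts a torus, this leaves only $B_2$, $G_2$, $F_4$ and $D_m$ with $m$ even, which we treat by root system arguments.

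Second, suppose that $T$ is orthogonal and $x$ lies in a subgroup $H$ with $HT=G$. The Frattini argument puts two nonconjugate subgroups of order $r$ into one Sylow subgroup of $H\cap T$. Dickson's theorem finds a group $\PSL_2$ in the centraliser of each, and a calculation with Eichler transformations shows that these two groups generate an orthogonal group of the full dimension.

Several ingredients have precedents. Section~\ref{ss:shintani} is a form of Shintani descent \cite{Shintani,Harper21}, whose use for this problem is due to Harper. Theorem~\ref{thm:orders}(b) is essentially his subfield condition, and our proof of it adapts the idea of \cite[Section~2.3]{Harper}. Guralnick and Malle \cite{GM} used nonconjugate elements to force a full Sylow $5$-subgroup into subgroups of $\POm_8^+(2)$ and $\POm_8^+(3)$. Lemma~\ref{lem:generation} is in the spirit of work of Seitz \cite{Seitz} on root subgroups for nonsplit tori and of Li \cite{Li} on overgroups of field extension subgroups. No result of these papers is assumed.

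\begin{organisation*}
Section~\ref{s:prelims} contains the tools. Section~\ref{s:proof} proves Theorem~\ref{thm:elements}, and Section~\ref{s:applications} deduces Theorems~\ref{thm:orders} and~\ref{thm:groups}.
\end{organisation*}

\begin{notation*}
We use the classification of finite simple groups, and standard facts on groups of Lie type from \cite{GLS,MT,Taylor}. We write $H^\infty$ for the last term of the derived series of $H$, and $W$ for the Weyl group. Over an algebraically closed field, $\SO(V)$ means $\mathrm{O}(V)^\circ$.
\end{notation*}

\section{Preliminaries}\label{s:prelims}

Let $G$ be almost simple with socle $T$. A \emph{supplement} is a subgroup $H$ with $HT=G$. A maximal subgroup is core-free exactly when it is a supplement. Hence \emph{$x$ is totally deranged if and only if it lies in no proper supplement}. In particular, if $Y$ extends to $G$ and is not normalised by $T$, then no totally deranged element normalises $Y$.

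\subsection{Groups of Lie type}

Let $X$ be a simple algebraic group of adjoint type over $\overline{\F}_p$. Let $\Sigma$ be the group of abstract automorphisms generated by the Frobenius map $\p$, the standard graph automorphisms and, for $(X,p)\in\{(B_2,2),(G_2,3),(F_4,2)\}$, the map $\rho$ with $\rho^2=\p$. Put $\hX=X{:}\Sigma$. The \emph{degree} is the homomorphism $\hX\to\frac12\mathbb{Z}$ that sends $\p$ to $1$ and kills $X$ and the graph automorphisms. The elements of positive degree are Steinberg endomorphisms.

Let $T=O^{p'}(X_\s)$ be simple, where $\s\in\Sigma$ has positive degree. By \cite[Section~2.5]{GLS},
\[
\Inndiag(T)=X_\s\qquad\text{and}\qquad\Aut(T)=C_{\hX}(\s)/\gen{\s}.
\]
The subgroup $D$ is normal in $\Aut(T)$. If it is proper, then $\s=\p^f$, and $X$ is $A_n$ ($n\geq2$), $D_m$, $E_6$ or one of the three groups that admit $\rho$. In this case $\Aut(T)/D$ has order two, except that it is $\Sym_3$ for $D_4$. When $\s=\p^f$, a \emph{field automorphism} of order $k$ is, up to taking powers, one induced by an element $\s_1\in X\p^{f/k}$ with $\s_1^k=\s$.

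If $F\in X\p^j$ normalises a maximal torus, then it acts on it as $p^jw$ for some $w\in W$, the \emph{type} of the torus for $F$. By a \emph{maximal rank subgroup} we mean a proper $\s$-stable subgroup of $X$ that is either parabolic, or connected reductive and contains a maximal torus.

\begin{lemma}\label{lem:lang}
A maximal rank subgroup $Y$ extends to $D$ and is not normalised by $T$. If $b\in N_{\hX}(Y)$ commutes with $\s$ modulo $Y$, then some element of $Yb$ commutes with $\s$, and so induces an automorphism of $T$ that normalises $Y$.
\end{lemma}

\begin{proof}
The last assertion is the Lang--Steinberg theorem for the coset $Yb$. Let $S\leq Y$ be a $\s$-stable maximal torus. Then $X_\s=TS_\s$ by \cite[Proposition~1.23]{DL}. The elements of $X\p$ that act on $S$ as the $p$th power map form a $\s$-stable coset of $S$, and they normalise $Y$. Hence $Y$ extends to $D$.

If $T$ normalises $Y$, then $Y_\s\geq T$ or $Y_\s=1$. The first is impossible for parabolic $Y$, and also for reductive $Y$, where $|Y_\s|_p<|T|_p$. The second forces $Y$ to be a split torus over $\F_2$, so $T=N_T(Y)\cong W$, which is not perfect.
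\end{proof}

\begin{lemma}\label{lem:extend}
Let $\s=\p^f$. The following maximal rank subgroups $Y$ extend to $G$, so no totally deranged element of $G$ normalises one:
\begin{enumerate}[label=\textup{(\alph*)}]
\item a parabolic subgroup whose type is preserved by $G$;
\item a maximal torus whose type for $\s$ lies in a class of $W$ preserved by $G$;
\item $A_1\tilde A_1$ in $G_2$ for $p=3$; $A_2\tilde A_2$ or $B_2B_2$ in $F_4$ for $p=2$; $A_1^4$ in $D_4$, if $\s$ fixes each factor;
\item the image of $\SO(V_1)\times\dots\times\SO(V_k)$ in $D_m$, if $G\leq\PGaO^+_{2m}(q)$, the natural module is $V_1\perp\dots\perp V_k$ with $k\geq2$ and all dimensions even, and $\s$ has an orbit of odd length on the summands.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:lang}, we need an element $b$ as there for each diagram symmetry induced by $G$. In (a) and (b) this is the hypothesis. In (c), the $X$-class of $Y$ is $\Sigma$-invariant and $\s$ is central in $N_{\hX}(Y)/Y$. Indeed, this quotient is $\Sym_4\times\gen{\p}$ for $A_1^4$, with $\Sym_4$ permuting the factors. In the other cases it has a normal subgroup of order at most two with cyclic quotient, so it is abelian. In (d), let $b$ be a product of reflections, one in each summand of the odd orbit.
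\end{proof}

\subsection{Shintani descent}\label{ss:shintani}

Fix $x\in\Aut(T)$, and let $A$ be the preimage of $\gen{x}$ in $C_{\hX}(\s)$. Then $x$ normalises a $\s$-stable subgroup exactly when $A$ does. The group $A$ is abelian, and its subgroup of elements of degree zero embeds in $\gen{x}$. Therefore
\[
A=\gen{F}\times\gen{y},\qquad y=su=us,
\]
where $F$ is a Steinberg endomorphism, $s$ is a $p'$-element and $u$ is a $p$-element.

The group $C=C_X(s)^\circ$ is reductive, and the centraliser in $X$ of a maximal torus of $C$ is a maximal torus of $X$ \cite[Th\'eor\`eme~1.8]{DM}. The number of $F$-stable Borel subgroups of $C$ is $1$ modulo $p$, so $u$ normalises one of them, say $B$. Then $A$ normalises $B$.

\begin{lemma}\label{lem:dichotomy}
Either $x$ normalises a $\s$-stable maximal torus of $X$, or $x$ centralises an element of order $p$ in $T$.
\end{lemma}

\begin{proof}
If $C$ is a torus, then $A$ normalises the maximal torus $C_X(C)$. Otherwise $u$ centralises an element of order $p$ in the nontrivial $p$-group $R_u(B)_F$. This element commutes with all of $A$.
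\end{proof}

Recall the Borel--Tits theorem \cite{BT}: each unipotent element $g\neq1$ of $X$ determines a proper parabolic subgroup $P(g)$ such that $P(g^b)=P(g)^b$ for all $b\in\hX$. Thus, in the second case of the lemma, $x$ normalises a proper parabolic subgroup.

Now suppose that $\s=\p^f$ and $x\in D$. After replacing $x$ by a suitable generator of $\gen{x}$, we can take $F\in X\p^{f/e}$ to be a lift of $x$, with
\[
y=x^e\in X_F,\qquad\s=F^ey^{-1}.
\]
As $C_X(s)/C$ has order prime to $p$, we have $u\in C$, so $y\in B$. Let $S$ be an $F$-stable maximal torus of $B$, let $w$ be its type for $F$, and let $\Psi=\{\alpha\mid\alpha(s)=1\}$ be the root system of $C$.

\begin{lemma}\label{lem:weyl}
In this situation the following hold.
\begin{enumerate}
\item $w$ preserves a positive system of $\Psi$, so it fixes a nonzero vector if $\Psi\neq\emptyset$.
\item If $\Psi=\emptyset$, then $x$ normalises $S$, which has type $w^e$ for $\s$.
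\item $x$ normalises each subsystem subgroup containing $S$ whose root system is $w$-invariant and contains $\Psi$.
\item If $w$ fixes a cocharacter $\lambda$, then $x$ normalises a conjugate of the parabolic subgroup $P(\lambda)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) holds because $B$ is $F$-stable. The subgroups in (ii) and (iii) are $F$-stable and contain $C$, hence $y$. In (iv), $P(\lambda)\cap C$ is an $F$-stable parabolic subgroup of $C$. It contains $s$ and a Sylow $p$-subgroup of $C_F$, so a $C_F$-conjugate of $P(\lambda)$ contains $y$.
\end{proof}

\begin{lemma}\label{lem:rankone}
Let $Q\geq4$ be a power of $p$, let $x\in\mathrm{P}\Gamma\mathrm{L}_2(Q)$ have order $e$ modulo $\PGL_2(Q)$, and let $d=|x^e|$.
\begin{enumerate}
\item $x$ normalises a nonsplit maximal torus if and only if $d=2$, or $e$ is odd and $d\mid Q+1$.
\item If $d\neq p$, then $x$ normalises a split maximal torus unless $e$ is odd, $d>2$ and $d\mid Q+1$. If $d=p$ and $e$ is even, then it normalises none.
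\end{enumerate}
\end{lemma}

\begin{proof}
Here $y\in X_F\cong\PGL_2(Q_0)$, where $Q=Q_0^e$. If $y$ acts by the sign $\eta$ on a torus of type $\delta=\pm1$ for $F$, then that torus has type $\delta^e\eta$ for $\s$. If $d=p$, then $y$ lies in no torus. Otherwise it lies in one with $d\mid Q_0-\delta$, and $\delta$ is arbitrary if $d=1$. Only involutions invert a torus, and each involution inverts tori of both types. The claims follow.
\end{proof}

\subsection{Generating orthogonal groups}\label{ss:generation}

Let $T=\POm^+_{2m}(q)$ with $m\geq4$ a power of two, and put $Q=q^{m/2}$. As $4\nmid Q+1$, there is an odd prime $r$ dividing $Q+1$. The order of $q$ modulo $r$ is $m$, so $r\equiv1\pmod m$.

On $\F_{q^m}$, put $\nu(a)=a^{Q+1}$. Then $\mathrm{Tr}_{\F_Q/\F_q}\,\nu$ is a quadratic form of minus type, so we can take the natural module to be
\[
V=V_1\perp V_2=\F_{q^m}\oplus\F_{q^m},\qquad\kappa(a,b)=\mathrm{Tr}_{\F_Q/\F_q}\big(\nu(a)-\nu(b)\big).
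\]
The isometries $(a,b)\mapsto(\lambda a,\mu b)$ with $\nu(\lambda)=\nu(\mu)=1$ lie in a $\s$-stable maximal torus $S$ with $|S_\s|=(Q+1)^2$, which contains a Sylow $r$-subgroup of $T$. The weights $\e_i,\eta_i$ ($i\in\mathbb{Z}/m$) take the values $\lambda^{q^i},\mu^{q^i}$. So the nonregular subgroups of order $r$ in $S_\s$ are
\[
Z_j\colon\ \mu=\lambda^{q^j}\quad(j\in\mathbb{Z}/m),\qquad Z'\colon\ \lambda=1,\qquad Z''\colon\ \mu=1.
\]

The centraliser $L_j=C_X(Z_j)$ is the Levi subgroup of type $A_1^{m/2}$ with roots $\e_{i+j}-\eta_i$, and $\s$ permutes its factors cyclically. Its centre is a torus with $Q+1$ fixed points, and $(L_j)_\s/Z(L_j)_\s\cong\PGL_2(Q)$. Put $K_j=(L_j)_\s^\infty\cong\PSL_2(Q)$. Then $K_0$ is the image of the group $\SU_2(Q)$ of the hermitian form $\nu(a)-\nu(b)$, and $K_j$ is its conjugate by $\theta^j$, where $\theta$ is the improper isometry $(a,b)\mapsto(a,b^q)$. The group $K_j$ contains an element $n_j\in N_T(S)$ that interchanges $\e_{i+j}$ and $\eta_i$ for all $i$. It maps $Z_i$ to $Z_{2j-i}$ and swaps $Z'$ with $Z''$.

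The Levi subgroups $L_0$, $L_1$ and $C_X(Z')$ are not conjugate in $X$. Hence there are three $T$-classes of nonregular subgroups of order $r$, represented by $Z_0$, $Z_1$ and $Z'$. The group $D$ fixes each class, and $\theta$ swaps the first two. If $m=4$, then the three centralisers represent the three classes of Levi subgroups of type $A_1^2$, so $\Aut(T)/D$ permutes our classes as $\Sym_3$.

\begin{lemma}\label{lem:generation}
If $j$ is odd, then $\gen{K_0,K_j}=T$.
\end{lemma}

\begin{proof}
We work in $\Omega(V)$, where we call the generated subgroup $M$. Conjugating by $\gen{n_0,n_j}$ shows that $M$ contains every $K_i$.

Let $(\,,)$ be the polar form of $\kappa$. For singular $a\neq0$ and $b\in a^\perp$, the Eichler transformation
\[
E_{a,b}\colon v\mapsto v+(v,a)b-(v,b)a-\kappa(b)(v,a)a
\]
depends additively on $b\in a^\perp/\gen{a}$, and $E_{a,b}=E_{b,-a}$ if $b\neq0$ is singular. In a nondegenerate space of dimension at least six, the Eichler transformations at two nonperpendicular singular vectors form opposite unipotent radicals, so they generate $\Omega$. We use induction on $m$.

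\case{Case 1}{$m=4$.}
By the Frattini argument, $N_{\Aut(T)}(S)$ induces $\Sym_3$ on the three classes. Applying an element of this group, we may assume instead that $M$ contains $K_0$ and $\Omega(V_1)\times\Omega(V_2)$.

We claim that $M$ is transitive on nonzero singular vectors. Fix $\delta\in\F_Q$ of trace $1$. Every nonzero orbit of $K_0$ contains a vector $(a,b)$ with $\nu(b)=\delta$. Indeed, $\SU_2(Q)$ is transitive on the vectors of each nonzero hermitian norm, while an isotropic orbit together with $0$ is a $2$-dimensional $\F_Q$-space that projects bijectively to $V_2$. If this vector is singular, then $\nu(a)$ and $\nu(b)$ both have trace $1$. The group $\Omega(V_1)\times\Omega(V_2)$ is transitive on such vectors, which proves the claim.

For singular $v\neq0$, let $I(v)=\{b\in v^\perp/\gen{v}\mid E_{v,b}\in M\}$, an $M_v$-invariant additive group. If $v\in V_1$, then $v^\perp/\gen{v}=U\perp V_2$ for an anisotropic plane $U\leq I(v)$. Since $\Omega(V_2)$ is irreducible on $V_2$ over $\F_p$, the group $I(v)$ is $U$ or the whole space. By transitivity, either $M=\Omega(V)$ or every $I(v)$ is an anisotropic plane.

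Now take $v=a+b$ with $a\in V_1$ and $b\in V_2$ nonzero and singular. For $a'\in a^\perp\cap V_1$ and $b'\in b^\perp\cap V_2$, the element $E_{a,a'}E_{b,b'}\in M_v$ acts on $v^\perp/\gen{v}$ as $E_{a,a'-b'}$. These maps form a $p$-group whose only fixed vectors are the multiples of $a$. So they preserve no anisotropic plane, and $M=\Omega(V)$.

\case{Case 2}{$m\geq8$.}
Regard $V$ as an $\F_{q^2}$-space with the form $\kappa'$ obtained by taking the trace to $\F_{q^2}$, and let $\beta$ be its polar form. By induction, the $K_i$ with $i$ even generate $\Omega(V,\kappa')$, and those with $i$ odd generate its conjugate by $\theta$. Hence, for nonzero $\kappa'$-singular vectors $a\in V_1$ and $b\in V_2$, the group $M$ contains
\[
v\mapsto v+\beta(v,a)b-\beta(v,b)a\qquad\text{and}\qquad v\mapsto v+\beta(v,a)^qb-\beta(v,b)^qa.
\]
Their product is $E_{a,b}$. The $\kappa'$-singular vectors generate each $V_i$ additively, since $m/2\geq4$. So $M$ contains $E_{a,c}$ for all $c\in V_2$, and $E_{b,c}$ for all $c\in V_1$. Two nonperpendicular choices $b,b'$ give $M\geq\Omega(V_1\perp\gen{b,b'})\geq\Omega(V_1)$. Thus $M$ contains $E_{a,c}$ for all $c\in a^\perp$, and two nonperpendicular choices of $a$ give $M=\Omega(V)$.
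\end{proof}

\section{Totally deranged elements}\label{s:proof}

Sections~\ref{ss:most}--\ref{ss:d} show that (i) and (ii) of Theorem~\ref{thm:elements} are necessary. In these sections $x\in G$ is totally deranged. Note that $x\neq1$, since Sylow normalisers are supplements. Section~\ref{ss:converse} treats the converse.

\subsection{Eliminating most groups}\label{ss:most}

\begin{proposition}\label{prop:sporadic}
The socle $T$ is of Lie type.
\end{proposition}

\begin{proof}
Otherwise $T$ is alternating of degree at least seven, sporadic or the Tits group, so $|G:T|\leq2$. As $\gen{x}$ is not a supplement, $G=T.2$ and $x\in T$. It suffices to show that a subgroup $\gen{z}\leq\gen{x}$ of prime order $r$ extends to $G$.

In $\Sym_n$, either $z$ commutes with an odd permutation, or $z$ is an $r$-cycle with $r$ odd and an $(r-1)$-cycle normalises $\gen{z}$. For the thirteen other groups with an outer automorphism, the class lists in \cite{ATLAS} show that classes of prime order that fuse in $T.2$ are algebraically conjugate. So their elements generate conjugate subgroups of $T$.
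\end{proof}

\begin{proposition}\label{prop:most}
We have $G\not\leq D\gen{x}$, and $T$ is $B_2(2^f)$, $G_2(3^f)$, $F_4(2^f)$ or $D_m(q)$ with $m$ even.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:dichotomy}, $x$ normalises a maximal rank subgroup, and this extends to $D\gen{x}$ by Lemma~\ref{lem:lang}. So $G\not\leq D\gen{x}$. It remains to exclude $\s=\p^f$ with $X$ of type $A_n$ ($n\geq2$), $D_m$ ($m$ odd) or $E_6$. Here $|\Aut(T):D|=2$, so $x\in D$.

If $s=1$, then $B$ is a Borel subgroup of $X$, contrary to Lemma~\ref{lem:extend}(a). Otherwise take a $\s$-stable maximal torus $S'$ containing $s$. By Lemma~\ref{lem:lang}, automorphisms of $T$ induce the $p$th power map and inversion on $S'$. The second lies outside $D$, since $-1\notin W$. Both normalise $\gen{s}$, as does $S'_\s$. Hence $\gen{s}$ extends to $\Aut(T)$, a contradiction.
\end{proof}

\subsection{The groups $B_2(q)$, $G_2(q)$ and $F_4(q)$}

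\begin{proposition}\label{prop:bfg}
The socle is not $G_2(3^f)$ or $F_4(2^f)$. If $T=\Sp_4(2^f)$, then $x\in D$ and $\gen{x}\cap T$ contains a nonregular element of odd prime order dividing $q_0+1$.
\end{proposition}

\begin{proof}
In all three cases $x\in D$ by Proposition~\ref{prop:most}. We compare the subgroups supplied by Lemma~\ref{lem:weyl} with those forbidden by Lemma~\ref{lem:extend}.

\case{Case 1}{$X$ is $B_2$ or $G_2$.}
If $w=1$, then $x$ normalises a Borel subgroup. If $w$ is any other rotation, then $\Psi=\emptyset$ and $x$ normalises a torus of type $w^e$, whose class $\rho$ preserves. So $w$ is a reflection. It fixes a root $\alpha$ and negates a root $\beta$, and $\beta\notin\Psi$.

Let $X=G_2$. If $\Psi$ contained a root $\delta\neq\pm\alpha$, then $\delta-w\delta\in\{\pm\beta,\pm3\beta\}$ would kill $s$, and $p=3$ would give $\beta\in\Psi$. So $\Psi\subseteq\{\pm\alpha\}$ and $x$ normalises a subgroup $A_1\tilde A_1$, which is forbidden.

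Let $X=B_2$. We have $\beta(s)\neq1$ and $\beta(s)^{q_0+1}=1$, so $\gen{s}$ contains an element $z$ of odd prime order dividing $q_0+1$. As $\alpha(z)^{q_0-1}=1$, we get $\alpha(z)=1$.

\case{Case 2}{$X=F_4$.}
Since $p=2$, the system $\Psi$ is a Levi subsystem or $A_2\tilde A_2$ (see \cite{Shinoda}). If $\Psi$ is $B_2$, $B_3$, $C_3$ or $F_4$, then $w$ fixes its highest root and its highest short root. These span a plane of type $B_2$, so $x$ normalises a parabolic subgroup with Levi factor of type $B_2$. If $\Psi$ has a component $A_2$ or $\tilde A_2$, then this component and the roots orthogonal to it form a $w$-invariant system $A_2\tilde A_2\supseteq\Psi$. Both outcomes are forbidden. Hence $\Psi\subseteq A_1\tilde A_1$, and $w$ fixes $\Psi$ pointwise.

Suppose that $w$ is a $2$-element. Then $W(\Psi)\gen{w}$ lies in a Sylow $2$-subgroup of $W$. This is the stabiliser of a system $B_2B_2$, and its reflections are those of $B_2B_2$. So $x$ normalises a subgroup $B_2B_2$, which is forbidden.

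Thus a power $w'$ of $w$ has order three. If $w'$ fixes a plane pointwise, then the roots in this plane and in its complement form a $w$-invariant system $A_2\tilde A_2\supseteq\Psi$. Otherwise $w'$ fixes no nonzero vector, $\Psi=\emptyset$, and the characteristic polynomial of $w$ is $\Phi_3^2$, $\Phi_6^2$ or $\Phi_{12}$. Each of these determines one class of $W$ \cite[Table~8]{Carter}, so $\rho$ preserves the class of $w^e$. Again both outcomes are forbidden.
\end{proof}

\subsection{The groups $D_m(q)$}\label{ss:d}

\begin{proposition}\label{prop:d}
Let $T=\POm^+_{2m}(q)$ with $m\geq4$ even, and put $Q=q^{m/2}$. Then $m$ is a power of two, and $\gen{x}\cap T$ contains a nonregular element of odd prime order dividing $Q+1$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:most}, after conjugating in $\Aut(T)$, either $G\leq\PGaO^+_{2m}(q)$ and $x\in D$, or $m=4$ and $G$ \emph{contains triality}, meaning that $3$ divides $|G:G\cap D|$. In this proof $V$ is the natural module over $\overline{\F}_p$, with weights $\pm\e_i$ ($i\in\mathbb{Z}/m$).

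\case{Case 1}{$x$ centralises no element of order $p$ in $T$.}
By Lemma~\ref{lem:dichotomy}, $x$ normalises a $\s$-stable maximal torus. Let $S$ be any such torus, and let $\omega$ be its type for $\s$. We claim that, up to a graph automorphism, $\omega$ is the cycle $\e_i\mapsto\e_{i+1}$. In particular, $|S_\s|=q^m-1$.

If $G\leq\PGaO^+_{2m}(q)$, then the cycles of the signed permutation $\omega$ split $V$ into $\s$-stable nondegenerate summands, which $A$ permutes. By Lemma~\ref{lem:extend}(d) there is only one cycle, and it is positive because $\omega\in W(D_m)$. Now let $G$ contain triality. The classes of $W(D_4)$ are determined by their characteristic polynomials, except that $(t^2-1)^2$ and $t^4-1$ each give three classes permuted transitively by triality \cite{Carter}. By Lemma~\ref{lem:extend}(b), $\omega$ has one of these two polynomials. For the first, the roots with $\omega\alpha=\pm\alpha$ give a subgroup $A_1^4$ forbidden by Lemma~\ref{lem:extend}(c). This proves the claim.

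If an odd prime $k$ divides $m$, then the $k$ cycles of $\omega^k$ give a decomposition forbidden by Lemma~\ref{lem:extend}(d). So $m$ is a power of two.

Let $L\geq S$ be the Levi subgroup whose roots $\e_i-\e_{i+m/2}$ are those negated by $\omega^{m/2}$. Then $x$ induces an automorphism $\bar x$ of $L_\s/Z(L)_\s\cong\PGL_2(Q)$, and $|Z(L)_\s|=Q-1$. Let $n$ be the order of $\bar x$ modulo $\PGL_2(Q)$. If $\bar x$ normalised a split torus, then $x$ would normalise a maximal torus with $(Q-1)^2$ fixed points, contrary to the claim. If $\bar x^n$ had order $p$, then $x$ would centralise its unique unipotent lift in $L_\s$. So by Lemma~\ref{lem:rankone}(ii), $|\bar x^n|$ exceeds $2$ and divides $Q+1$. It therefore has a prime divisor $r\geq5$.

Since $\bar x^n$ has no field part, neither has $x^n$. So an element $z\in\gen{x^n}$ of order $r$ lies in $T$. It normalises $S$, and $C_W(\omega)$ is a $2$-group, so $z\in S_\s$. The root $\alpha=\e_1+\e_{1+m/2}$ is fixed by $\omega^{m/2}$, so $\alpha(z)^{Q-1}=1$. Hence $\alpha(z)=1$, as required.

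\case{Case 2}{$x$ centralises an element of order $p$, and $G\leq\PGaO^+_{2m}(q)$.}
Use the notation of Lemma~\ref{lem:weyl}. Here $\Psi\neq\emptyset$, so $w$ has a positive cycle. If its length is less than $m$, then $x$ fixes a totally singular subspace of that dimension, contrary to Lemma~\ref{lem:extend}(a). So we can label the weights so that $w\e_i=\e_{i+1}$.

Each $w$-orbit in $\Psi$ has nonzero sum, so $\Psi$ contains no root $\e_i-\e_j$. If $\e_i+\e_{i+j}\in\Psi$, then $\e_{i+j}+\e_{i+2j}\in\Psi$. Their difference kills $s$, so $j=m/2$. Therefore
\[
\Psi=\{\pm(\e_i+\e_{i+m/2})\mid i\in\mathbb{Z}/m\}.
\]
For a prime $k$ dividing $m/2$, the residue classes of $i$ modulo $k$ split $V$ into $k$ summands. These are fixed by $y\in C$ and permuted cyclically by $F$. As $\s=F^ey^{-1}$, Lemma~\ref{lem:extend}(d) forces $k=2$ and $e$ odd. In particular, $m$ is a power of two.

For every root $\delta$, the sum $\delta+w^{m/2}\delta$ lies in $\mathbb{Z}\Psi$. So $|s|$ divides $q_0^{m/2}+1$, which divides $Q+1$. Moreover $s^2\neq1$, since otherwise one of $\e_1-\e_2$, $\e_2-\e_3$, $\e_1-\e_3$ would kill $s$. Thus $\gen{s}$ contains the required element.

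\case{Case 3}{$x$ centralises an element $g$ of order $p$, and $G$ contains triality.}
By Lemma~\ref{lem:extend}(a) applied to $P(g)$, some graph automorphism moves the $X$-class of $g$. The classes of elements of order $p$ with this property are as follows, up to triality \cite{AS,LS}: Jordan type $(5,1^3)$ for $p\geq5$, and the Eichler transformations $E_{a,b}$ with $b$ nonsingular. So we may assume that $g$ is one of these. As $A$ fixes the class of $g$, it acts projectively and semilinearly on $V$. By Lemma~\ref{lem:extend}(a),
\begin{equation}\label{eq:noline}
A\text{ fixes no totally singular $2$-space.}\tag{$*$}
\end{equation}
This excludes type $(5,1^3)$, where the image of $(g-1)^3$ is such a space. So $g=E_{a,b}$, and $A$ fixes $[V,g]=\gen{a,b}$ and its unique singular point $\gen{a}$.

An isometry that commutes with $g$ acts by the same sign on $\gen{a}$ and $\gen{a,b}/\gen{a}$. Lift $s$ and $u$ to the isometries that fix $a$, and let $F$ act as the Frobenius map of a form of $V$ over $\F_{q_1}$, where $q=q_1^n$. These three maps commute. The fixed space $U$ of $s$ is nondegenerate and contains $\gen{a,b}$, so $\dim U\geq3$.

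If $\dim U\geq5$, then the number of $F$-stable totally singular $2$-spaces in $U$ is $1$ modulo $p$. So $u$ fixes one, contrary to \eqref{eq:noline}. If $\dim U=4$, put $V_1=U$. If $\dim U=3$, then $p$ is odd and $U'=\ker(s+1)$ has odd dimension. Were $\dim U'\geq3$, the same count would give an $A$-invariant singular point of $U'$, which together with $a$ contradicts \eqref{eq:noline}. So $\dim U'=1$, and we put $V_1=U\perp U'$.

In both cases $A$ fixes the $4$-spaces $V_1$ and $V_2=V_1^\perp$. By Lemma~\ref{lem:extend}(c), they have minus type for $\s$. As $y$ has no nonzero fixed vector in $V_2$, it acts there as an element of $\SO(V_2)$. Since $\s\in F^n\gen{y}$, it follows that $n$ is odd and $V_2$ has minus type for $F$. So $y$ acts on $V_2$ as an element of $\gen{-1}\times\Omega_4^-(q_1)$. By \eqref{eq:noline} it fixes no $F$-stable singular point of $V_2$. In other words, its component in $\Omega_4^-(q_1)\cong\PSL_2(q_1^2)$ fixes no point of the projective line. Hence $\gen{s}$ contains an element $z$ of odd prime order $r$ dividing $q_1^2+1$, and so dividing $Q+1$. As $r\geq5$, we have $z\in T$. Finally, $z$ is trivial on $V_1$, so it is nonregular.
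\end{proof}

\subsection{Verifying the examples}\label{ss:converse}

We use the following part of Dickson's theorem \cite[Chapter~XII]{Dickson}. Let $J\leq\PGL_2(Q)$ have order divisible by a prime $r\geq5$ that divides $Q+1$. Then $J$ is cyclic or dihedral, or $J$ is $\PSL_2(Q_1)$ or $\PGL_2(Q_1)$ with $Q$ a power of $Q_1$, or $Q$ is odd, $r=5$ and $J\cong\Alt_5$. Isomorphic insoluble subgroups in this list are conjugate in $\PGL_2(Q)$.

Recall also that, for odd $p$, reducing the $E_8$ lattice modulo $p$ embeds $W(E_8)'/\gen{-1}\cong\Omega_8^+(2)$ absolutely irreducibly in $\POm_8^+(p)$.

\begin{proposition}\label{prop:orthogonal}
Let $m\geq4$, and assume \textup{(i)--(iv)} of Theorem~\ref{thm:elements}. If $x$ lies in a proper supplement $H$, then \textup{(v)} fails and $q=p$.
\end{proposition}

\begin{proof}
We use the notation of Section~\ref{ss:generation}.

\case{Step 1}{Two subgroups of order $r$.}
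Let $R$ be a Sylow $r$-subgroup of $H\cap T$ that contains $z$, and let $N=N_H(R)$. By the Frattini argument, $NT=G$. So by (ii), some $h\in N$ moves $\gen{z}$ out of its $T$-class. After conjugating in $\Aut(T)$, we may assume that $R\leq S$, $\gen{z}=Z_0$ and $Z_0^h=Z_j$ with $j$ odd. The roots of $L_0$ and $L_j$ together generate the root lattice, because $j$ generates $\mathbb{Z}/m$. Hence $Z(L_0)\cap Z(L_j)=1$. Also $C_X(Z_0Z_j)^\circ=S$, so $N$ normalises $S$.

\case{Step 2}{Two subgroups $\PSL_2$.}
Let $J$ be the image of $H\cap(L_0)_\s$ in $\PGL_2(Q)$. The image of $R$ is a nontrivial Sylow $r$-subgroup of $J$. If $J$ is cyclic or dihedral, then $R$ is characteristic in $H\cap(L_0)_\s$. Then $x$ normalises $R$ and hence $S$, contrary to (iii). So $M_0=(H\cap(L_0)_\s)^\infty\leq K_0$ is isomorphic to $\PSL_2(Q_1)$ or $\Alt_5$, and so is $M_j=M_0^h\leq K_j$. Put $M=\gen{M_0,M_j}\leq H$.

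\case{Step 3}{Identifying $M$.}
We choose a subgroup $M^*$ of $T$ that contains $Z_0Z_j$. Suppose first that $M_0\cong\PSL_2(Q_1)$ with $Q=Q_1^i$. Since $r$ divides $Q_1^2-1$ and $Q+1$, the integer $i$ is odd and $r\mid Q_1+1$. So $q=q_1^i$ with $Q_1=q_1^{m/2}$. Let $M^*$ be the group $\POm^+_{2m}(q_1)$ of the space $\F_{q_1^m}\oplus\F_{q_1^m}\subseteq V$. In the other case $J\cong\Alt_5$, $p$ is odd and $r=5$, so $m=4$ and $f$ is odd. Let $M^*$ be a conjugate of the subgroup $\Omega_8^+(2)$ above whose Sylow $5$-subgroup is $Z_0Z_j$.

Apply Section~\ref{ss:generation} to the orthogonal group $M^*$, in which $Z_0$ and $Z_j$ are not conjugate. We find that $C_{M^*}(Z)^\infty\cong M_0$ for every $N$-conjugate $Z$ of $Z_0$. By Lemma~\ref{lem:generation}, the groups $M_0^*=C_{M^*}(Z_0)^\infty$ and $M_j^*=C_{M^*}(Z_j)^\infty$ generate $M^*$.

In $\PGL_2(Q)$, consider the conjugates of $M_0$ that contain a given subgroup of order $r$. By Sylow's theorem, the dihedral normaliser of that subgroup is transitive on them. So is the torus of order $Q+1$, since each of them contains an involution that inverts this torus. Now the map
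\[
S_\s\to(S/Z(L_0))_\s\times(S/Z(L_j))_\s
\]
is injective by Step~1, and so is bijective. Therefore a single element of $S_\s$ conjugates $M_0^*$ to $M_0$ and $M_j^*$ to $M_j$. It conjugates $M^*$ to $M$.

\case{Step 4}{Both $N$ and $x$ normalise $M$.}
For $n\in N$, the group $C_M(Z_0^n)^\infty$ lies in $M_0^n$ and has the same order. So $M$ is generated by the $N$-conjugates of $M_0$. Hence $N$ normalises $M$, and $M$ extends to $G$.

The element $x$ normalises $M_0$. By the Frattini argument, $x\in M_0x'$, where $x'\in H$ centralises $z$ and normalises $R\cap M_0$. Then $x'$ normalises $Z_0Z_j$, hence $S$, hence $R$. So $x\in M_0N$, and $x$ normalises $M$.

Finally, $M$ is centralised by some $\s_1\in X\p^{f/i}$ with $\s_1^i=\s$, where we put $i=f$ in the second case of Step~3. Since $C_X(M)=1$, this element is unique, so it commutes with $x$. As $i$ is odd, (iv) gives $i=1$. In the first case $M=T$, so $H=G$, a contradiction. In the second case $q=p$ and $M$ violates (v).
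\end{proof}

\begin{proposition}\label{prop:symplectic}
Let $m=2$, and assume \textup{(i)--(iv)} of Theorem~\ref{thm:elements}. Then $x$ is totally deranged.
\end{proposition}

\begin{proof}
Here $L=C_X(z)$ is a Levi subgroup of type $A_1$ or $\tilde A_1$, its centre is a $1$-dimensional torus, and $L_\s/Z(L)_\s\cong\PGL_2(q)$. The type of $L$ is changed by $\rho$. The subgroup $\gen{z}$ extends to $D$, because $L$ does, so $G\not\leq D$. By \cite[(14.2)]{Aschbacher} (see also \cite[Table~8.14]{BHR}), each core-free maximal subgroup of $G$ is the normaliser of a Borel subgroup, of a maximal torus of order $(q\pm1)^2$ or $q^2+1$, or of $X_{\s_1}$, where $\s_1^k=\s$ for a prime $k$. Suppose that $x$ lies in one of these.

In the first case, $z$ lies in a Borel subgroup of $X_F\cong\Sp_4(q_0)$. This is impossible as $r\mid q_0+1$. In the second case, $z$ lies in the torus, which then contains a Sylow $r$-subgroup of $T$, contrary to (iii).

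In the third case, $\s_1$ commutes with $A$. So $k=2$ by (iv), and $\s_1\in X\p^{f/2}$ because it normalises $L$. Then $\s=\s_1^2$ acts on $Z(L)$ as the $q$th power map, so $r\mid q-1$ and $e$ is even. By (iii), $x$ normalises no split torus of $\PGL_2(q)$. So the image of $y$ there is an involution, by Lemma~\ref{lem:rankone}(ii). But $y$ is the square of $F^{e/2}\s_1^{-1}\in L_\s$, and $\PGL_2(q)$ has no element of order four.
\end{proof}

\subsection{Completing the proof of Theorem~\ref{thm:elements}}

\begin{proof}[Proof of Theorem~\ref{thm:elements}]
The conditions are sufficient by Propositions~\ref{prop:orthogonal} and~\ref{prop:symplectic}. Conversely, let $x$ be totally deranged. Propositions~\ref{prop:sporadic}--\ref{prop:d} give (i) and an element $z$ as in (ii); here $\gen{z}$ does not extend to $G$ because $x$ normalises it. Sylow subgroups of $T$ extend to $G$, which gives (iii), and (v) is immediate.

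For (iv), let $k$ be an odd prime. By the Lang--Steinberg theorem, the $k$th roots $\s_1$ of $\s$ in $X\p^{f/k}$ are conjugate under $X$, and hence under $X_\s$. Also $X_\s=TX_{\s_1}$, since nonsquares in $\F_{q^{1/k}}$ remain nonsquares in $\F_q$. So they form one $T$-class, and $C_G(\s_1)$ is a proper supplement.
\end{proof}

\section{Applications}\label{s:applications}

\subsection{Element orders}

\begin{proof}[Proof of Theorem~\ref{thm:orders}]
Let $L=C_X(z)$. We have seen that $L_\s/Z(L)_\s\cong\PGL_2(Q)$. Let $\bar x$ be the automorphism of this group induced by $x$.

(a) Suppose that $x\in D$, and put $Q_0=q_0^{m/2}$. We claim that $F$ acts on $Z(L)$ as $q_0w_0$, where $w_0$ has characteristic polynomial $t^{m/2}+1$. For $m=2$, this holds because $r\mid q_0+1$. For $m\geq4$, the map $w_0^e$ has this irreducible polynomial. So $w_0$ is a root of unity in the $m$th cyclotomic field, and it follows that $w_0$ has order $m$ and $e$ is odd. In both cases $|Z(L)_F|=Q_0+1$ and $L_F/Z(L)_F\cong\PGL_2(Q_0)$.

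Suppose that $x\notin D$. As $x$ fixes the class of $\gen{z}$, we have $m=4$ and $x$ has order two modulo $D$, so $e$ is even. Up to triality, $\gen{z}=Z'$. An improper similarity that centralises $z$ is proper on $V_2$, so it is improper on $V_1$ and has a nontrivial field part on $\Omega(V_1)\cong\PSL_2(Q)$.

In all cases, therefore, $\bar x$ has order $e$ modulo $\PGL_2(Q)$. A Sylow $r$-subgroup of $T$ normalised by $x$ contains $z$ and is abelian, so it lies in $L$. Thus (iii) says that $\bar x$ normalises no torus of order divisible by $r$. Such tori are split if $m=2$ and $e$ is even, and nonsplit otherwise. Lemma~\ref{lem:rankone} now gives (a).

(b) The image of $y$ in $\PGL_2(Q_0)$ has order $d$. So by (a), either $d=p$, or $d>2$ and $d\mid Q_0-1$. Hence $y$ lies in an $F$-stable Borel subgroup $SU$ of $L$, where $S$ is an $F$-stable maximal torus containing $s$, and $U$ is the unipotent radical. The group $Y=C_X(y)=C_L(y)$ is $Z(L)U$ if $d=p$, and $S$ otherwise. In particular, it is connected and abelian.

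The type $w$ of $S$ for $F$ has characteristic polynomial $t^m-1$, which is separable modulo every odd prime. So $S_F$ has order $q_0^m-1$ and its odd part is cyclic. For an odd prime $k$ dividing $|s|$, the groups $Y_F$ and $S_F$ have the same Sylow $k$-subgroup. Fix an odd prime $k\mid f$. We must decide when $\s$ has a $k$th root $\s_1\in X\p^{f/k}$ that commutes with $F$.

Let $k\mid e$. Such roots are the elements $F^{e/k}b^{-1}$ with $b\in Y_F$ and $b^k=y$. As $U$ has exponent $p$, there is none exactly when $k\mid|y|$ and $k\nmid(q_0^m-1)/|s|$.

Let $k\nmid e$, and put $q_1=q_0^{1/k}$. If $\s_1$ exists, then $\gen{F,\s_1}$ contains an element $F_1$ of degree $f/ek$. It centralises $y$ and acts on the maximal torus of $Y$ as $q_1w_1$, where $w_1$ has finite order and commutes with $w$. The eigenvalues of $w$ are distinct $m$th roots of unity, so $w_1\in\mathbb{Q}[w]$ and $w_1^m=1$. Thus $|s|$ divides $q_1^m-1$.

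Conversely, assume that $|s|$ divides $q_1^m-1$. Take $w_1\in\gen{w}$ with $w_1^k=w$, and let $F_1\in X\p^{f/ek}$ act on $S$ as $q_1w_1$. By the Lang--Steinberg theorem in $S$, we may assume that $F_1^k=F$. The subgroup $S_{F_1}$ has order $q_1^m-1$ and odd index in $S_F$, so it contains $s$. As $S_F$ is transitive on $U_F\setminus\{1\}$, we can conjugate $F_1$ by $S_F$ so that it fixes $u$ too. Then $y\in Y_{F_1}$. The norm map $Y_F\to Y_{F_1}$ is surjective, so some $b\in Y_F$ has norm $y^{-1}$. Since $k\nmid e$, we get $(F_1^eb)^k=F^ey^{-1}=\s$, and $F_1^eb$ commutes with $F$.

(c) If (v) fails, then $x$ lies in a proper supplement $H$. The proof of Proposition~\ref{prop:orthogonal} gives $q=p$, $r=5$ and $J\cong\Alt_5$. So $e=1$, and $d=3$ by (a). The element $x^3$ lies in $H\cap Z(L_0)$, and this group embeds in $J^h\cong\Alt_5$ because $Z(L_0)\cap Z(L_j)=1$. Hence $|x^3|=5$ and $|x|=15$.
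\end{proof}

\subsection{Existence of totally deranged elements}

\begin{proof}[Proof of Theorem~\ref{thm:groups}]
The conditions are necessary by Propositions~\ref{prop:sporadic}--\ref{prop:d}. Now assume them, put $Q=q^{m/2}$ and $c=\gcd(2,q-1)$, and let $r$ be an odd prime dividing $Q+1$. Since $G\not\leq D$, some nonregular subgroup $\gen{z}$ of order $r$ does not extend to $G$. Let $L=C_X(z)$.

Let $x\in T$ be the product of an element of order $(Q+1)/c$ in $Z(L)_\s$ and an element of order $(Q-1)/c$ in $L_\s^\infty\cong\PSL_2(Q)$. These orders are coprime, so $z\in\gen{x}$ and (ii) holds. Here $e=1$, and $d=(Q-1)/c\geq3$ does not divide $Q+1$. The order $|x|=(Q^2-1)/c^2$ exceeds $Q^{2/3}$, and it is at least $20$ if $q$ is odd. Theorem~\ref{thm:orders} gives (iii)--(v), so $x$ is totally deranged.
\end{proof}

\begin{thebibliography}{99}\footnotesize\setlength{\itemsep}{0pt}
\bibitem{Aschbacher} M. Aschbacher, On the maximal subgroups of the finite classical groups, \emph{Invent. Math.} 76 (1984), 469--514.
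\bibitem{AS} M. Aschbacher and G. M. Seitz, Involutions in Chevalley groups over fields of even order, \emph{Nagoya Math. J.} 63 (1976), 1--91.
\bibitem{BT} A. Borel and J. Tits, \'El\'ements unipotents et sous-groupes paraboliques de groupes r\'eductifs I, \emph{Invent. Math.} 12 (1971), 95--104.
\bibitem{BHR} J. N. Bray, D. F. Holt and C. M. Roney-Dougal, \emph{The Maximal Subgroups of the Low-Dimensional Finite Classical Groups}, Cambridge University Press, 2013.
\bibitem{Carter} R. W. Carter, Conjugacy classes in the Weyl group, \emph{Compositio Math.} 25 (1972), 1--59.
\bibitem{ATLAS} J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker and R. A. Wilson, \emph{Atlas of Finite Groups}, Clarendon Press, 1985.
\bibitem{DL} P. Deligne and G. Lusztig, Representations of reductive groups over finite fields, \emph{Ann. of Math.} 103 (1976), 103--161.
\bibitem{Dickson} L. E. Dickson, \emph{Linear Groups with an Exposition of the Galois Field Theory}, Teubner, 1901.
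\bibitem{DM} F. Digne and J. Michel, Groupes r\'eductifs non connexes, \emph{Ann. Sci. \'Ecole Norm. Sup.} 27 (1994), 345--406.
\bibitem{GLS} D. Gorenstein, R. Lyons and R. Solomon, \emph{The Classification of the Finite Simple Groups, Number 3}, American Mathematical Society, 1998.
\bibitem{GM} R. Guralnick and G. Malle, Simple groups admit Beauville structures, \emph{J. Lond. Math. Soc.} 85 (2012), 694--721.
\bibitem{Harper21} S. Harper, Shintani descent, simple groups and spread, \emph{J. Algebra} 578 (2021), 319--355.
\bibitem{Harper} S. Harper, Totally deranged elements of almost simple groups and invariable generating sets, arXiv:2304.10213, version of 26 March 2024.
\bibitem{Survey} S. Harper, Permutation groups, derangements and connections, arXiv:2611.21894.
\bibitem{Jordan} C. Jordan, Recherches sur les substitutions, \emph{J. Math. Pures Appl.} 17 (1872), 351--367.
\bibitem{Li} S. Li, Overgroups in $\mathrm{GL}(nr,F)$ of certain subgroups of $\mathrm{SL}(n,K)$, I, \emph{J. Algebra} 125 (1989), 215--235.
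\bibitem{LS} M. W. Liebeck and G. M. Seitz, \emph{Unipotent and Nilpotent Classes in Simple Algebraic Groups and Lie Algebras}, American Mathematical Society, 2012.
\bibitem{MT} G. Malle and D. Testerman, \emph{Linear Algebraic Groups and Finite Groups of Lie Type}, Cambridge University Press, 2011.
\bibitem{Seitz} G. M. Seitz, The root subgroups for maximal tori in finite groups of Lie type, \emph{Pacific J. Math.} 106 (1983), 153--244.
\bibitem{Shinoda} K. Shinoda, The conjugacy classes of Chevalley groups of type $(F_4)$ over finite fields of characteristic $2$, \emph{J. Fac. Sci. Univ. Tokyo Sect. IA} 21 (1974), 133--159.
\bibitem{Shintani} T. Shintani, Two remarks on irreducible characters of finite general linear groups, \emph{J. Math. Soc. Japan} 28 (1976), 396--414.
\bibitem{Taylor} D. E. Taylor, \emph{The Geometry of the Classical Groups}, Heldermann, 1992.
\end{thebibliography}

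\end{document}
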